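\documentclass[3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bdone}{{\boldsymbol{1}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\fb}{{\mathfrak{b}}}
\newcommand{\dt}{\frac{d\theta}{2\pi}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\begin{frontmatter}

\title{Szeg\H{o} asymptotics for operator-valued measures\\ with arbitrary spectrum outside an interval}
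\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a compactly supported measure on the line whose values are operators on a Hilbert space of finite or infinite dimension. We prove Szeg\H{o} asymptotics for its orthonormal polynomials whenever, on $[-2,2]$, it lies between two scalar measures of the Szeg\H{o} class. Nothing is assumed off the interval, and for matrices the hypothesis is exactly Szeg\H{o}'s condition. If the mass off the interval is carried by a Blaschke sequence, with arbitrary multiplicities, we show that an operator Szeg\H{o} condition is necessary and sufficient. Counterexamples show that in infinite dimension this fails for every sequence that is not a Blaschke sequence. As an application we obtain Szeg\H{o} asymptotics for matrix measures of non-constant multiplicity on nested intervals.

\noindent The results extend the matrix-valued theorem of Kozhan \cite{K}, which needs both finite dimension and the Blaschke condition.
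\end{abstract}

\begin{keyword} Szeg\H{o} asymptotics \sep orthogonal polynomials \sep operator-valued measures \sep invariant subspaces
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $H$ be a separable complex Hilbert space of dimension $l\le\infty$. Let $\mu$ be a compactly supported, weakly countably additive Borel measure on $\bbR$ whose values are bounded non-negative operators on $H$. For a finite sum $u=\sum_k\varphi_kv_k$, with $v_k\in H$ and bounded scalar Borel functions $\varphi_k$, put
\begin{equation*}
\|u\|_\mu^2=\sum_{j,k}\int\overline{\varphi_j}\,\varphi_k\,d\langle v_j,\mu v_k\rangle ,
\end{equation*}
and let $L^2(\mu)$ be the resulting Hilbert space. Inner products are linear in the second argument.

Write $\cP_n$ for the $H$-valued polynomials of degree at most $n$. We call $\mu$ non-trivial if, for each $n$, the coefficients of $p\in\cP_n$ are bounded by $C_n\|p\|_\mu$. In that case $\cP_n$ is closed, and taking the leading coefficient is a bounded bijection of $\cP_n\ominus\cP_{n-1}$ onto $H$. Its polar decomposition gives a unique operator polynomial
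\begin{equation*}
p_n(x)=\kappa_nx^n+\ldots,\qquad \kappa_n>0,
\end{equation*}
such that $v\mapsto p_nv$ maps $H$ isometrically onto $\cP_n\ominus\cP_{n-1}$. These are the orthonormal polynomials of type $2$ in the terminology of \cite{DPS}. Our subject is the behavior, as $n\to\infty$, of $p_n$ in $L^2(\mu)$ and of
\begin{equation}\label{Ln}
L_n(z)=z^np_n(z+z^{-1}),\qquad z\in\bbD .
\end{equation}

Suppose first that $l<\infty$ and that the density $f$ of $\mu$ obeys the Szeg\H{o} condition
\begin{equation}\label{Sz}
\int_{-2}^2\frac{\log\det f(x)}{\sqrt{4-x^2}}\,dx>-\infty .
\end{equation}
Aptekarev and Nikishin \cite{AN} proved that $L_n$ converges if the part of $\mu$ off $[-2,2]$ consists of finitely many atoms. Kozhan \cite[Thm.~2]{K}, extending the scalar theorem of Peherstorfer and Yuditskii \cite{PY}, allowed infinitely many atoms $E_k$, subject to the Blaschke condition
\begin{equation}\label{Bl}
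\sum_k(|E_k|-2)^{1/2}<\infty .
\end{equation}
Later results for fixed matrix measures concern summable Jacobi parameters \cite{K2} or analytic weights on one or several intervals \cite{DKR,Lah}. For $l=1$ the relation between \eqref{Sz}, \eqref{Bl} and the asymptotics is well understood, see \cite{SZ,DS,AZ}. For $l=\infty$ there is a Szeg\H{o} limit theorem on the circle \cite{MB} and a Killip--Simon sum rule \cite{Mis}, both in the framework of trace ideals. We know of no counterpart of Kozhan's theorem in that case.

Here we remove both the finite dimension and every assumption off the interval. Theorem~\ref{th1} gives the asymptotics under the single hypothesis
\begin{equation}\label{sq}
\rho(x)\,dx\,\bdone\le d\mu(x)\le d\sigma(x)\,\bdone\quad\mbox{on }[-2,2],\qquad \int_{-2}^2\frac{\log\rho(x)}{\sqrt{4-x^2}}\,dx>-\infty,
\end{equation}
where $\rho$ is a scalar function and $\sigma$ is a finite scalar measure. For $l<\infty$ this is equivalent to \eqref{Sz}: take $\sigma=\tr\mu$, and let $\rho\ge\det f/(\tr f)^{l-1}$ be the least eigenvalue of $f$. The spectrum off $[-2,2]$ may be continuous. The limit is described by a shift-invariant subspace, and for matrices it can have any rank from $0$ to $l$.

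For $l=\infty$ there is also a weaker, purely operator form of the Szeg\H{o} condition, \eqref{OS} below. Theorem~\ref{th2} shows that it is necessary and sufficient when \eqref{Bl} holds. Multiplicities are not counted there, and the atoms may have infinite rank. One would like a common generalization of the two theorems, in which the operator Szeg\H{o} condition alone implies convergence. Theorem~\ref{th3} disproves this, and shows that the extra hypotheses of both theorems are needed. Finally, Theorem~\ref{th4} combines limits of deficient rank into a complete $L^2$ asymptotic formula for matrix measures whose multiplicity varies over nested intervals. The Jacobi parameters then have non-scalar limits, a setting in which ratio asymptotics are due to Dur\'an \cite{Dur}.

The proof in \cite{K} identifies the limit through determinants and a sum rule from \cite{DKS}. Neither is available when $l=\infty$ or when the limit is singular. We use instead a projection argument, which reduces the asymptotics to an approximation problem. Two ideas in the solution of that problem come from the scalar theory. One is to smooth a Blaschke product by a factor vanishing at $\pm1$ \cite{PY}. The other, due to Nazarov, Volberg and Yuditskii \cite{NVY}, is to control Taylor polynomials by the two-weight theorem of Koosis \cite{Koo}.

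Section 2 contains the tools, Section 3 the limit function and the statements, and Section 4 the proofs.

\section{Preliminaries}

\textbf{2.1. Operator OPRL.}
By Naimark's dilation theorem, multiplication by indicator functions is a projection-valued measure on $L^2(\mu)$. We write $\|u\|_S=\|\chi_Su\|_\mu$, and $\Pi_n$ for the orthogonal projection onto $\cP_n$. If $\mu$ is non-trivial, then
\begin{equation}\label{lead}
\langle p_n\kappa_nv,p\rangle_\mu=\langle v,c\rangle\qquad\mbox{for }v\in H,\ p=cx^n+\ldots\in\cP_n,
\end{equation}
because $p-p_n\kappa_n^{-1}c\in\cP_{n-1}$. The Jacobi parameters are defined by $xp_n=p_{n+1}A_{n+1}^*+p_nB_{n+1}+p_{n-1}A_n$. We do not need the normalization $\mu(\bbR)=\bdone$.

\bigskip

\textbf{2.2. The Szeg\H{o} Mapping.}
Throughout, $x=z+z^{-1}$. Let $\nu$ be the measure on $\partial\bbD$ that is invariant under $z\mapsto z^{-1}$ and whose image under $z\mapsto x$ is $\mu|_{[-2,2]}$. The formula $(Rg)(z)=g(z^{-1})$ defines a unitary involution of $L^2(\nu)$, and we identify its fixed vectors with $L^2(\mu|_{[-2,2]})$. For $g\in L^2(\nu)$ define $\cJ_ng\in L^2(\mu)$ by
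\begin{equation*}
\cJ_ng=z^{-n}g+z^nRg\quad\mbox{on }[-2,2],\qquad \cJ_ng=0\quad\mbox{on }\Omega=\bbR\setminus[-2,2].
\end{equation*}
Then $\|\cJ_n\|\le2$ and $\cJ_n(zg)=\cJ_{n-1}g$. For $u\in L^2(\mu)$,
\begin{equation}\label{J}
\langle u,\cJ_ng\rangle_\mu=2\langle z^nu,g\rangle_\nu,\qquad
\|\cJ_ng\|_\mu^2=2\|g\|_\nu^2+2\real\langle z^{-2n}g,Rg\rangle_\nu .
\end{equation}

\bigskip

\textbf{2.3. Operator Outer Functions.}
We say that $\mu$ satisfies the \emph{operator Szeg\H{o} condition} if for each $r<1$ there is $C_r$ such that
\begin{equation}\label{OS}
\sup_{|z|\le r}\|q(z)\|\le C_r\|q\|_\nu\qquad\mbox{for all $H$-valued polynomials $q(z)$.}
\end{equation}
Taking $q=z^np(z+z^{-1})$, we see that such a $\mu$ is non-trivial and that $\|L_n(z)\|\le C_r$ for $|z|\le r$.

Assume \eqref{OS}, and let $H^2(\nu)$ be the closure in $L^2(\nu)$ of the polynomials in $z$. By continuity, each $g\in H^2(\nu)$ defines an analytic function $g(z)$ on $\bbD$. Put
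\begin{equation*}
\cR=\{g\in H^2(\nu): g(z)\equiv0\mbox{ in }\bbD\},\qquad \cH=H^2(\nu)\ominus\cR,\qquad \cW=H^2(\nu)\ominus zH^2(\nu).
\end{equation*}
Let $P$ be the orthogonal projection of $L^2(\nu)$ onto $\cH$. We identify the elements of $\cH$ with their analytic functions. The usual $H$-valued Hardy space is denoted by $H^2(H)$. The next lemma is the classical construction of an outer factor from the Wold decomposition (compare \cite{WM,Dev} and \cite[Ch.~V]{NF}).

\begin{lemma}\label{lm1}
Assume \eqref{OS}. There are a unitary $\Gamma:H\to\cW$ and an analytic function $G$ on $\bbD$, with boundedly invertible values and $G(0)>0$, such that $h\mapsto Gh$ is a unitary map of $\cH$ onto $H^2(H)$ taking $\sum_{k\ge0}z^k\Gamma c_k$ to $\sum_{k\ge0}z^kc_k$. The function $G$ is outer, that is, the products $Gq$ with polynomial $q$ are dense in $H^2(H)$. For $g\in H^2(\nu)$ and bounded scalar Borel $\varphi$,
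\begin{equation}\label{ac}
\int|\varphi|^2\|Gg\|^2\dt\le\|\varphi g\|_\nu^2,\qquad\mbox{with equality if }g\in\cH .
\end{equation}
\end{lemma}

\begin{proof}
If polynomials $q_k$ tend to $g$ and $g(0)=0$, then also $q_k-q_k(0)\to g$. So evaluation at $0$ has kernel $zH^2(\nu)$, and it is a bounded bijection of $\cW$ onto $H$. Iterating, $\cR=\bigcap_kz^kH^2(\nu)$. By the Wold decomposition, $\cH=\bigoplus_{k\ge0}z^k\cW$, and $P$ commutes with $z$ on $H^2(\nu)$.

Choose the unitary $\Gamma$ so that the function $\widetilde G(z)v=(\Gamma v)(z)$ has $\widetilde G(0)>0$. For $g\in H^2(\nu)$ write $Pg=\sum z^k\Gamma c_k$ and $c_g(z)=\sum z^kc_k$. Then $g(z)=\widetilde G(z)c_g(z)$. Define $G(z)v=c_v(z)$ for constants $v\in H$. The identity $c_g(z)=G(z)g(z)$ holds for polynomials, hence for all $g\in H^2(\nu)$. Thus $G=\widetilde G^{-1}$. It is outer because the vectors $Pq$ are dense in $\cH$.

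For a polynomial $\varphi$, \eqref{ac} says that $\|P(\varphi g)\|\le\|\varphi g\|$, with equality if $g\in\cH$. By the Fej\'er--Riesz theorem this is an inequality (or equality) between measures, so it holds for all $\varphi$.
\end{proof}

In particular $\cH=G^{-1}H^2(H)$ is invariant under multiplication by bounded scalar analytic functions. Let $\omega$ be such a function, and outer. Then
\begin{equation}\label{cyc}
h\in\overline{\operatorname{span}}\,\{z^k\omega h:k\ge0\}\qquad\mbox{for every }h\in\cH .
\end{equation}
This follows from \eqref{ac} and Beurling's theorem, since for $h\ne0$ the function $\|Gh\|$ is the modulus of a scalar outer function in $H^2$.

Let $S_n$ denote the Taylor polynomial of degree $n$. Part (b) below is a form of Koosis' theorem (see \cite{Koo,NVY}), which we prove directly.

\begin{lemma}\label{lm2}
Assume \eqref{sq}. Then \eqref{OS} holds, and $d\nu=w(\theta)\dt+d\nu_s$ with $\nu_s$ singular. Moreover:

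(a) every $h\in\cH$ is zero in $L^2(\nu_s)$, and coincides in $L^2(w\dt)$ with the boundary values of $h(z)$;

(b) there is a bounded scalar outer function $\omega$ such that, for every $h\in\cH$, we have $\omega h\in H^2(H)$ and $S_n(\omega h)\to\omega h$ in $L^2(\nu)$.
\end{lemma}

\begin{proof}
On the circle, \eqref{sq} gives $|\eta|^2\dt\bdone\le d\nu\le d\sigma\bdone$. Here $\eta$ is a bounded scalar outer function, and $\sigma$ now denotes a finite measure on $\partial\bbD$, which we enlarge so that $d\sigma\ge\dt$. The upper bound and separability give $\nu$ a bounded, weakly measurable density with respect to $\sigma$, and hence the stated decomposition.

The lower bound gives $\|\eta q\|_{H^2(H)}\le\|q\|_\nu$, which implies \eqref{OS}. Passing to limits, for each $g\in H^2(\nu)$ the function $\eta(z)g(z)$ lies in $H^2(H)$, and the boundary values of $g(z)$ are the component of $g$ in $L^2(w\dt)$. Hence $\cR\subset L^2(\nu_s)$.

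Let $F(z)=\int\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)$. Since $\real F\ge1$, the function $\omega=\eta/F$ is bounded and outer. Take $h\in\cH$ and put $k=\omega h$. Both $k$ and $Fk=\eta h$ lie in $H^2(H)$. Comparing coefficients shows that $\int\|q\|^2d\sigma=\real\langle q,S_n(Fq)\rangle_{H^2(H)}$ when $\deg q\le n$. Since $S_n(FS_nk)=S_n(Fk)$, we get
\begin{equation}\label{Koosis}
\int\|S_nk\|^2d\sigma=\real\langle S_nk,S_n(Fk)\rangle_{H^2(H)}\to\real\langle k,Fk\rangle_{H^2(H)}=\int\|k\|^2d\sigma_{ac}.
\end{equation}
Also $S_nk\to k$ in Lebesgue measure, and therefore weakly in $L^2(\sigma_{ac};H)$. Together with \eqref{Koosis}, this gives $S_nk\to k$ in $L^2(\sigma_{ac};H)$ and $S_nk\to0$ in $L^2(\sigma_s;H)$.

So $S_nk$ converges in $L^2(\nu)$ to an element of $H^2(\nu)$ with zero singular component. This element is orthogonal to $\cR$ and its analytic function is $k$, so it equals $\omega h\in\cH$. This proves (b). By \eqref{cyc}, $h$ itself has zero singular component, which completes (a).
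\end{proof}

For $l<\infty$, conditions \eqref{Sz}, \eqref{sq} and \eqref{OS} are all equivalent. Indeed, \eqref{ac} gives $G^*G\le w$ on the circle, so \eqref{OS} implies \eqref{Sz}. By Lemma~\ref{lm2}(a) we then have $G^*G=w$. Thus $G$ is the Wiener--Masani function used in \cite{K}.

\bigskip

\textbf{2.4. Faber Polynomials.}
On $\Omega$ we regard $z=z(x)\in(-1,1)$ as a function of $x$. Note that $z^{-1}$ is bounded on $\Omega\cap\supp\mu$. Let $\Omega_r=\{x\in\Omega:|z(x)|\le r\}$ for $r<1$. If $h=\sum z^kh_k$ is an $H$-valued analytic function on $\bbD$, its series converges absolutely in $L^2(\mu|_{\Omega_r})$. We say that $h$ \emph{vanishes on $\mu|_\Omega$} if the sum is zero for every $r<1$. When $\mu|_\Omega$ has a density $W$ with respect to a scalar measure, this means that $W(x)h(z(x))=0$ almost everywhere. For atoms at $E_k=z_k+z_k^{-1}$ it reads $\mu(\{E_k\})h(z_k)=0$.

Define
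\begin{equation*}
\Phi_nh=\sum_{k=0}^n(z^{k-n}+z^{n-k})h_k\in\cP_n .
\end{equation*}
On $[-2,2]$ this is $\cJ_nS_nh$. If $h$ vanishes on $\mu|_\Omega$, then on each $\Omega_r$ it equals $\sum_{k\le n}z^{n-k}h_k-\sum_{k>n}z^{k-n}h_k$. Letting $r\to1$, we obtain for any scalar polynomial $\varphi(x)$
\begin{equation}\label{out}
\|\varphi\,\Phi_nh\|_\Omega\le\sum_{k\ge0}\|\varphi\,z^{|n-k|}h_k\|_\Omega .
\end{equation}

The next lemma needs no Szeg\H{o} condition.

\begin{lemma}\label{lm3}
Let $h$ vanish on $\mu|_\Omega$, and let $\sum\|h_k\|<\infty$. Denote by $[h]$ the sum of $\sum z^kh_k$ in $L^2(\nu)$. Then $\|\Phi_nh-\cJ_n[h]\|_\mu\to0$.
\end{lemma}

\begin{proof}
On $[-2,2]$ use $S_nh\to[h]$. On $\Omega$ use \eqref{out} with $\varphi=1$. Its $k$-th term is at most $C\|h_k\|$, and tends to zero because $|z|<1$ on $\Omega$.
\end{proof}

\section{Construction of the limit function}

Assume \eqref{OS}, and put
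\begin{equation*}
\cM=\{h\in\cH: h\mbox{ vanishes on }\mu|_\Omega\},\qquad \cN=\cM\ominus z\cM,\qquad H_*=\overline{\{h(0):h\in\cM\}}.
\end{equation*}
The maps $\cH\to L^2(\mu|_{\Omega_r})$ are bounded, so $\cM$ is closed. It is clearly invariant under $z$. If $h\in\cM$ and $h(0)=0$, then $h/z\in\cM$. Therefore evaluation at $0$ is injective on $\cN$, and its range is dense in $H_*$.

Write its polar decomposition as $KU^*$, where $K\ge0$ and $U:H\to\cN$ is a partial isometry with initial space $H_*$ and final space $\cN$. Define
\begin{equation*}
\Lambda=\frac{1}{\sqrt2}\,U,\qquad L(z)v=(\Lambda v)(z).
\end{equation*}
Then $L(z)$ is zero on $H_*^\perp$. The operator $L(0)=K/\sqrt2\ge0$ has range dense in $H_*$, and
\begin{equation}\label{ext}
\|L(0)v\|^2=\tfrac12\sup\left\{|\langle v,h(0)\rangle|^2:h\in\cM,\ \|h\|_\nu\le1\right\}.
\end{equation}
It is invertible exactly when every vector of $H$ equals $h(0)$ for some $h\in\cM$. Since $\cM=\bigoplus_{k\ge0}z^k\cN$, we have
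\begin{equation*}
L(z)=\frac1{\sqrt2}\,G(z)^{-1}\Theta(z),
\end{equation*}
where multiplication by $\Theta$ maps $H^2(H_*)$ isometrically onto $G\cM$. So $\Theta$ is the Beurling--Lax--Halmos inner function of $G\cM$. It takes the place of the Blaschke--Potapov product of \cite{K}.

Our main result places no restriction on $\mu|_\Omega$.

\begin{theorem}\label{th1}
Let $l\le\infty$ and let $\mu$ satisfy \eqref{sq}. Then
\begin{align}
L_n(z)^*v&\to L(z)^*v&&\mbox{for all }v\in H,\label{as1}\\
L_n(z)v&\to L(z)v&&\mbox{for all }v\in H_*,\label{as2}\\
\|p_nv-\cJ_n\Lambda v\|_\mu&\to0&&\mbox{for all }v\in H_*.\label{as3}
\end{align}
The limits \eqref{as1} and \eqref{as2} hold in the norm of $H$, uniformly on compact subsets of $\bbD$. In particular, if $l<\infty$, the Szeg\H{o} condition \eqref{Sz} alone implies $z^np_n(z+z^{-1})\to L(z)$.
\end{theorem}

\begin{remarks}
1. By Lemma~\ref{lm2}(a), \eqref{as3} says that
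\begin{equation*}
p_n(2\cos\theta)v=e^{-in\theta}L(e^{i\theta})v+e^{in\theta}L(e^{-i\theta})v+o(1)\quad\mbox{in }L^2\left(w\,\dt\right),
\end{equation*}
and that $p_nv\to0$ in $L^2$ of the rest of $\mu$. This cannot hold for $v\notin H_*$, since $p_n$ is isometric and $\Lambda$ is zero on $H_*^\perp$.

\smallskip

2. Let $l<\infty$. The bounded function $\det\Theta$ vanishes at $z(x)$ for $\tr\mu$-almost every $x\in\Omega$. So $\det L\not\equiv0$ forces $\mu|_\Omega$ to be carried by a sequence with \eqref{Bl}, and the converse is part of Theorem~\ref{th2}. The setting of \cite{K} is therefore exactly the case of full rank.

\smallskip

3. Let $d\tau=\frac1{2\pi}\sqrt{4-x^2}\,dx$ be the semicircle law. Take $l=2$ and $\mu=\tau\bdone$ on $[-2,2]$. On $[3,4]$ give $\mu$ the density $\xi^*\xi$, where $\xi=(a(z(x)),-1)$ and $a\in H^\infty$. Then $\cM$ consists of the elements of $\cH$ of the form $(h,ah)$, and
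\begin{equation*}
L(z)=\frac{(1+|a(0)|^2)^{-1/2}}{(1-z^2)\,O(z)}\begin{pmatrix}1\\ a(z)\end{pmatrix}\begin{pmatrix}1&\overline{a(0)}\end{pmatrix},
\end{equation*}
where $O$ is outer, $|O|^2=1+|a|^2$ on the circle, and $O(0)>0$.

\smallskip

4. For $l=\infty$ the convergence need not hold in operator norm. If $w=\diag(2+\cos k\theta)_{k\ge1}$ and $\mu$ has no other part, then $L(0)=(2+\sqrt3)^{-1/2}\bdone$, while the $k$-th entry of $\kappa_n$ equals $1/2$ for $k>2n>0$.
\end{remarks}

Under the Blaschke condition the scalar bounds in \eqref{sq} can be dropped.

\begin{theorem}\label{th2}
Let $l\le\infty$ and let $\mu$ be non-trivial. Suppose that $\mu|_\Omega$ is carried by distinct points $E_k$ satisfying \eqref{Bl}, the ranks of the atoms being arbitrary. The following are equivalent:

(a) the operator Szeg\H{o} condition \eqref{OS} holds;

(b) $L_n$ and $L_n^*$ converge strongly, uniformly on compact subsets of $\bbD$;

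(c) $\sup_n\|L_n(z)\|$ is bounded on compact subsets of $\bbD$.

\noindent In this case $L(0)$ is invertible, and \eqref{as1}--\eqref{as3} hold with $H_*=H$.
\end{theorem}

The two theorems cannot be merged.

\begin{theorem}\label{th3}
Let $l=\infty$. Let $\{E_k\}$ be any bounded sequence of distinct points of $\Omega$ that violates \eqref{Bl}, and let $\Psi\ge0$ be nondecreasing on $[0,\infty)$ with $\Psi(t)=o(t)$ as $t\to\infty$. There are measures $\mu$ and $\widetilde\mu$, each consisting of a density ($f$ and $\widetilde f$, respectively) on $[-2,2]$ and rank one atoms at the $E_k$, such that:

(a) both satisfy \eqref{OS}, and for neither does $\kappa_n^2$ converge weakly, so \eqref{as1} fails at $z=0$;

(b) $\mu\ge\tau\bdone$, $\int_{-2}^2\Psi(\|f\|)\,dx<\infty$, and the operator $L(0)$ constructed from $\mu$ is invertible;

(c) $\int_{-2}^2\|\widetilde f\|\,dx<\infty$.
\end{theorem}

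\begin{remarks}
1. Thus \eqref{Bl} describes precisely the sequences for which \eqref{OS} always implies the asymptotics.

\smallskip

2. For a density, the upper bound in \eqref{sq} means $\int\|f\|\,dx<\infty$. By (b), no condition $\int\Psi(\|f\|)\,dx<\infty$ with $\Psi(t)=o(t)$ can replace it. By (c), the lower bound in \eqref{sq} cannot be replaced by \eqref{OS}.

\smallskip

3. For invertible $C>0$, passing from $\mu$ to $C\mu C$ turns $\kappa_n^2$ into $C^{-1}\kappa_n^2C^{-1}$. So the divergence survives the normalization $\mu(\bbR)=\bdone$.
\end{remarks}

If $H_*\ne H$, Theorem~\ref{th1} describes only some of the columns of $p_n$ in $L^2(\mu)$. In the following situation it yields all of them. Let $l<\infty$ and $H=H_1\oplus\dots\oplus H_m$. We write $H_{<j}$, $H_{\ge j}$, etc.\ for the partial sums. Let
\begin{equation*}
I_1\subsetneq I_2\subsetneq\dots\subsetneq I_m,\qquad I_j=[b_j-2a_j,b_j+2a_j],\quad a_j>0 .
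\end{equation*}
Write $d\mu=W\,d\tr\mu$. For $u\in H_{\ge j}$, let $\iota_j(x)u$ be the shortest of the vectors that minimize the quadratic form of $W(x)$ on $u+H_{<j}$. It is linear in $u$ and measurable in $x$. The measure $d\mu^{(j)}=\iota_j^*\,d\mu\,\iota_j$ is the Schur complement of $\mu$ on $H_{\ge j}$. Notions defined for $[-2,2]$ are transferred to $I_j$ by the variable $(x-b_j)/a_j$.

\begin{theorem}\label{th4}
Suppose that for each $j$:

(i) off $I_j$, the diagonal block $\mu_{jj}$ is carried by a countable set $X_j$ with $\sum_{E\in X_j}\operatorname{dist}(E,I_j)^{1/2}<\infty$;

(ii) the corner $f^{[j]}=(f_{ik})_{i,k\ge j}$ of the density satisfies the Szeg\H{o} condition on $I_j$.

\noindent Then $\mu^{(j)}$ satisfies the Szeg\H{o} condition on $I_j$, and its space $H_*$ is $H_j$. Let $L^{(j)}$ be its limit function. For $v\in H_j$ we have $a_j^n\kappa_nv\to L^{(j)}(0)v$ and, with $x=b_j+2a_j\cos\theta$,
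\begin{equation*}
p_n(x)v=\iota_j(x)\left(e^{-in\theta}L^{(j)}(e^{i\theta})+e^{in\theta}L^{(j)}(e^{-i\theta})\right)v+o(1)\quad\mbox{in }L^2(\chi_{I_j}f\,dx),
\end{equation*}
while $p_nv\to0$ in $L^2$ of the rest of $\mu$. Moreover, $A_n\to\bigoplus_ja_j\bdone_{H_j}$ and $B_n\to\bigoplus_jb_j\bdone_{H_j}$.
\end{theorem}

\section{Proofs}

\textbf{4.1. Reduction to an Approximation Problem.}
Call $g\in L^2(\nu)$ \emph{attainable} if the distance in $L^2(\mu)$ from $\cJ_ng$ to $\cP_n$ tends to zero. The attainable vectors form a closed subspace. It is invariant under $z$, because $\cJ_n(zg)=\cJ_{n-1}g$.

\begin{lemma}\label{lm4}
Assume \eqref{OS}, and suppose that every $h\in\cM$ is attainable. Then \eqref{as1}--\eqref{as3} hold.
\end{lemma}

\begin{proof}
Below, $P_\cM$ and $P_\cN$ are orthogonal projections, and $o(1)$ refers to norm convergence. We first show that
\begin{equation}\label{s1}
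\Pi_n\cJ_ng=\cJ_nP_\cM g+o(1),\qquad g\in\cH .
\end{equation}
For $g\in\cM$ this is the hypothesis. For $g\perp\cM$ put $u_n=\Pi_n\cJ_ng$ and $h_n=P(z^nu_n)$. Both sequences are bounded. The analytic function of $h_n$ is the polynomial $z^nu_n(z+z^{-1})$, whose norm in $L^2(\mu|_{\Omega_r})$ is at most $r^n\|u_n\|_\mu$. So all weak limit points of $h_n$ lie in $\cM$. By \eqref{J},
\begin{equation*}
\|u_n\|_\mu^2=\langle u_n,\cJ_ng\rangle_\mu=2\langle h_n,g\rangle_\nu\to0,
\end{equation*}
and \eqref{s1} follows.

Now write $g=g_0+zg_1$ with $g_0\in\cW$ and $g_1\in\cH$. If $u\in\cP_{n-1}$, then $z^nu\in zH^2(\nu)$. Hence $\Pi_{n-1}\cJ_ng_0=0$ by \eqref{J}, and
\begin{equation*}
\Pi_{n-1}\cJ_ng=\Pi_{n-1}\cJ_{n-1}g_1=\cJ_n(zP_\cM g_1)+o(1).
\end{equation*}
The vector $zP_\cM g_1$ is the projection of $g$ onto $z\cM$. Subtracting from \eqref{s1}, we get
\begin{equation}\label{s2}
(\Pi_n-\Pi_{n-1})\cJ_ng=\cJ_nP_\cN g+o(1).
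\end{equation}

Fix $\zeta\in\bbD$ and $v\in H$, and take the $g\in\cH$ for which $\langle h,g\rangle_\nu=\langle h(\zeta),v\rangle$ for all $h\in\cH$. By \eqref{J}, $\langle p_ny,\cJ_ng\rangle_\mu=2\langle L_n(\zeta)y,v\rangle$ for $y\in H$. Also $P_\cN g=2\Lambda\Lambda^*g=2\Lambda L(\zeta)^*v$. So \eqref{s2} becomes
\begin{equation}\label{s3}
p_nL_n(\zeta)^*v=\cJ_n\Lambda L(\zeta)^*v+o(1).
\end{equation}

Next we show that, for $y_n\in H$ and $h\in\cH$,
\begin{equation}\label{s4}
p_ny_n=\cJ_nh+o(1)\quad\mbox{implies}\quad L_n(\zeta)y_n\to h(\zeta)\mbox{ for all }\zeta\in\bbD .
\end{equation}
The assumption gives $z^np_ny_n=h+z^{2n}Rh+o(1)$ in $L^2(\nu)$. Apply $P$ and evaluate at $\zeta$. The spaces $z^k\cW$, $k\in\bbZ$, are mutually orthogonal, so the components $z^k\Gamma c_k$ of $Rh$ in them satisfy $\sum\|c_k\|^2<\infty$. Therefore
\begin{equation*}
\left(P(z^{2n}Rh)\right)(\zeta)=G(\zeta)^{-1}\sum_{k\ge0}\zeta^kc_{k-2n}\to0,
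\end{equation*}
which proves \eqref{s4}.

Since $L_n(0)=\kappa_n$, relations \eqref{s3} and \eqref{s4} at $\zeta=0$ give $\kappa_n^2\to L(0)^2$ strongly. The square root is strongly continuous on bounded sets of non-negative operators, so $\kappa_n\to L(0)$ strongly. Now \eqref{s3} at $\zeta=0$ gives \eqref{as3} on the range of $L(0)$, and hence on its closure $H_*$. Then \eqref{s4} gives \eqref{as2} at each point.

Finally, $L(\zeta)^*v\in H_*$ for every $v$. By \eqref{s3} and \eqref{as3}, $p_n(L_n(\zeta)^*v-L(\zeta)^*v)\to0$. As $p_n$ is isometric, this is \eqref{as1} at $\zeta$. The convergence is locally uniform because the $L_n$ are locally uniformly bounded, and so equicontinuous.
\end{proof}

\bigskip

\textbf{4.2. Proof of Theorem~\ref{th1}.}
Let $h\in\cM$, and put $g=\omega h\in\cM$ with $\omega$ from Lemma~\ref{lm2}. Since $g\in H^2(H)$, its Taylor coefficients $g_k$ tend to zero. Let $\varphi=x^2-4=z^{-2}(1-z^2)^2$, and consider $\varphi\,\Phi_ng\in\cP_{n+2}$.

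On $\Omega\cap\supp\mu$ the variable $z$ is real, so $|\varphi z^i|\le C(1-|z|)^2|z|^i\le C'(1+i)^{-2}$ for all $i\ge0$. By \eqref{out},
\begin{equation*}
\|\varphi\,\Phi_ng\|_\Omega\le C''\sum_{k\ge0}\frac{\|g_k\|}{(1+|n-k|)^2}\to0 .
\end{equation*}
On $[-2,2]$, Lemma~\ref{lm2}(b) gives
\begin{equation*}
\varphi\,\Phi_ng=\varphi\,\cJ_ng+o(1)=\cJ_{n+2}\left((1-z^2)^2g\right)+o(1).
\end{equation*}
So $(1-z^2)^2\omega h$ is attainable. The function $(1-z^2)^2\omega$ is bounded and outer, so $h$ is attainable by \eqref{cyc}. Lemma~\ref{lm4} completes the proof. \qed

\bigskip

\textbf{4.3. Proof of Theorem~\ref{th2}.}
Put $z_k=z(E_k)$, so that $\sum(1-|z_k|)<\infty$. For $N\ge0$ let $\fb_N$ be the scalar Blaschke product with zeros $z_k$, $k>N$, and with $\fb_N(0)>0$. Put
\begin{equation*}
\psi_N(z)=\left(\frac{1-z^2}{1+2^{-N}-z^2}\right)^2\fb_N(z).
\end{equation*}
Since the $z_k$ are real, $|1-z^2|\le4|1-z_kz|$ in $\bbD$. Hence
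\begin{equation*}
|\fb_N'(z)|\le\sum_k\frac{1-z_k^2}{|1-z_kz|^2}\le\frac{C}{|1-z^2|^2}.
\end{equation*}
So $\psi_N'$ is bounded, and $\psi_N$ has absolutely summable Taylor coefficients. Moreover $|\psi_N|\le1$ and $\psi_N(0)\to1$, so $\psi_N\to1$ in Lebesgue measure on the circle.

\begin{lemma}\label{lm5}
Let $\mu|_\Omega$ be carried by points $E_k$ satisfying \eqref{Bl}. Let $g\in L^2(\nu)$ be such that the measure $S\mapsto\|\chi_Sg\|_\nu^2$ is absolutely continuous. Suppose that, for each $N$, $g$ is a limit in $L^2(\nu)$ of polynomials $q$ with $\mu(\{E_k\})q(z_k)=0$ for $k\le N$. Then $g$ is attainable.
\end{lemma}

\begin{proof}
For such $q$, the function $\psi_Nq$ vanishes on $\mu|_\Omega$, so $[\psi_Nq]$ is attainable by Lemma~\ref{lm3}. Its distance to $g$ is at most $\|q-g\|_\nu+\|(\psi_N-1)g\|_\nu$. The second term tends to zero as $N\to\infty$ by dominated convergence, and the first can be made arbitrarily small for each $N$.
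\end{proof}

Assume (a), and let $h\in\cM$. Take polynomials $q_i\to h$ in $L^2(\nu)$. Then $q_i(z_k)\to h(z_k)$ for each $k$. After adding Lagrange interpolation polynomials, which tend to zero, we may assume that $q_i(z_k)=h(z_k)$ for $k\le N$. By \eqref{ac} and Lemma~\ref{lm5}, $h$ is attainable, so Lemma~\ref{lm4} applies. For each $v\in H$ the function $\fb_0v$ lies in $\cM$, so $L(0)$ is invertible. This proves (b) and the last assertion of the theorem.

The uniform boundedness principle shows that (b) implies (c).

Assume (c). Any $p\in\cP_n$ can be written as $\sum_{k\le n}p_ky_k$ with $\sum\|y_k\|^2=\|p\|_\mu^2$. Hence, for $|z|\le r$,
\begin{equation*}
\|z^np(z+z^{-1})\|=\Bigl\|\sum_{k\le n}z^{n-k}L_k(z)y_k\Bigr\|\le C_r\|p\|_\mu .
\end{equation*}
Apply this to $p=\Phi_n(\psi_0q)$, where $q$ is any polynomial. The left side tends to $\|\psi_0(z)q(z)\|$, and Lemma~\ref{lm3} gives $\|p\|_\mu\le2\|q\|_\nu+o(1)$. So $|\psi_0(z)|\,\|q(z)\|\le2C_r\|q\|_\nu$. Using circles that avoid the $z_k$, and the maximum principle, we obtain (a). \qed

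\bigskip

\textbf{4.4. Proof of Theorem~\ref{th3}.}
The atoms will force one scalar component of a polynomial to be copied into other components. There the copy meets a weight that resembles $\tau$ for some degrees and a singular measure for much larger ones.

Put $z_k=z(E_k)$, and fix $0<s\le\frac12$ with $s<\inf|z_k|$. Let $Y$ be the free Jacobi matrix on $\ell^2=\ell^2(\{0,1,\dots\})$. The operator
\begin{equation*}
D(z)=1+z^2-zY=z(x-Y)
\end{equation*}
is invertible for $z\in\bbD$. On the circle, $\tau$ becomes $\frac12|1-z^2|^2\dt$.

\begin{lemma}\label{lm6}
Let $0<\varepsilon<1$. There are bounded functionals $e(x)$ on $\ell^2$, analytic in $z$ for $s<|z|<s^{-1}$, an $\ell^2$-valued function $g$ analytic near $\overline\bbD$, and an operator $Y'$ with $\|Y'\|\le2/s$, such that
\begin{gather*}
\Bigl\|\int e^*e\,d\tau\Bigr\|\le\varepsilon,\qquad \int\|e(x)(x-Y)\|^2d\tau\le\varepsilon,\qquad e(x)(x-Y')=0,\\
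e(x)D(z)g(z)=1\quad(s<|z|\le1),\qquad \|D(z)g(z)\|^2\le\varepsilon\quad(|z|\le1).
\end{gather*}
\end{lemma}

\begin{proof}
The orthonormal polynomials of $\tau$ are $U_i(x)=z^{-i}u_i(z)$, where $u_i=1+z^2+\dots+z^{2i}$. They satisfy $xU_i=U_{i+1}+U_{i-1}$, with all terms of index $-1$ equal to zero. Take an integer $m\ge32\varepsilon^{-2}$, and put
\begin{equation*}
c_i=1\quad(i\le m),\qquad c_i=\frac{2m-i}{m}\quad(m<i<2m),\qquad c_i=\frac{s^{i-2m+1}}{m}\quad(i\ge2m).
\end{equation*}
Then $s\le c_{i+1}/c_i\le1$ and $\sum(c_i-c_{i+1})^2\le1/m$. Define $e(x)y=\sqrt\varepsilon\sum_ic_iU_i(x)y_i$. This is analytic in the annulus, and $\int e^*e\,d\tau=\varepsilon\diag(c_i^2)$. The $i$-th entry of $e(x)(x-Y)$ is
\begin{equation*}
\sqrt\varepsilon\left((c_i-c_{i+1})U_{i+1}+(c_i-c_{i-1})U_{i-1}\right),
\end{equation*}
so the second integral is at most $2\varepsilon/m$. The tridiagonal matrix $Y'=\diag(c_i)^{-1}Y\diag(c_i)$ has norm at most $2/s$ and satisfies $e(x)Y'=xe(x)$.

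For $M\ge m$, let $d_i=1/m$ for $0\le i<m$, let $d_i=-1/m$ for $M\le i<M+m$, and let $d_i=0$ otherwise. The function $\gamma(z)=\left((d_0+\dots+d_i)z^i\right)_{i\ge0}$ is a polynomial, and $(D\gamma)_i=z^i(d_i-z^2d_{i+1})$. Hence $\|D\gamma\|^2\le8/m$ on $\overline\bbD$. Also $eD\gamma=\sqrt\varepsilon\,\phi$, where
\begin{equation*}
\phi=\sum_id_i\left(c_iu_i-c_{i-1}z^2u_{i-1}\right)
\end{equation*}
is a polynomial. The terms with $i<m$ add up to $1$. The others tend to zero uniformly on $\overline\bbD$ as $M\to\infty$. Choose $M$ so that $|\phi|\ge\frac12$ on $\overline\bbD$, and put $g=\gamma/(\sqrt\varepsilon\,\phi)$. Then $eDg=1$ and $\|Dg\|^2\le32/(m\varepsilon)\le\varepsilon$.
\end{proof}

\emph{The measures.} Let $H=\bbC\oplus\ell^2\oplus\ell^2\oplus\cdots$, with vectors $y=(y^0,y^1,\dots)$, and let $v_0=(1,0,\dots)$. Extend $Y$ to $H$ as $0\oplus Y\oplus Y\oplus\cdots$, and extend $D$ accordingly. Split the indices $k$ into disjoint sets $N_1,N_2,\dots$, on each of which the series \eqref{Bl} diverges.

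We shall choose numbers $0<\varepsilon_j\le2^{-j}/5$ and probability measures $\tau_j$ on $[-2,2]$. Let $e_j,g_j,Y_j'$ be given by Lemma~\ref{lm6} for $\varepsilon_j$. We let $e_j$ act on $H$ through $y^j$, and put $\xi_j(x)y=e_j(x)y^j-y^0$. Define
\begin{equation*}
d\mu_j=e_j^*e_j\,d\tau_j+\sum_{k\in N_j}t_k\,\xi_j(E_k)^*\xi_j(E_k)\,\delta_{E_k},
\end{equation*}
where $t_k>0$ and $\sum_{k\in N_j}t_k\|\xi_j(E_k)\|^2\le\varepsilon_j$. Put
\begin{equation*}
\alpha_j=\tau\bdone+\mu_1+\dots+\mu_j,\qquad \mu=\tau\bdone+\sum_{j\ge1}\mu_j .
\end{equation*}
For any measure $\alpha$, let $d\widetilde\alpha=(x-Y)\,d\alpha\,(x-Y)$ and
\begin{equation*}
\lambda_n(\alpha)=\inf\left\{\|p\|_\alpha^2:p\in\cP_n,\ p^0\mbox{ is monic of degree }n\right\}.
\end{equation*}
This quantity increases with $\alpha$. By \eqref{lead}, it equals $\langle v_0,\kappa_n^2v_0\rangle^{-1}$ when $\alpha$ is non-trivial. Testing with $(x-Y)p$ gives
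\begin{equation}\label{cmp}
\lambda_{n+1}(\alpha)\le\lambda_n(\widetilde\alpha).
\end{equation}

\emph{A lower bound.} We claim that
\begin{equation}\label{low}
\liminf_{n\to\infty}\lambda_n(\alpha_j)\ge2\qquad\mbox{if }\tau_j=\tau .
\end{equation}
The measure $\alpha_j$ satisfies \eqref{sq}. Let $h$ belong to its space $\cM$. Since $\alpha_j\ge\tau\bdone$, we have $(1-z^2)h\in H^2(H)$. So $(1-z^2)\xi_jh$ is analytic in $s<|z|<1$ and has bounded $L^2$ means as $|z|\to1$. It vanishes at the points $z_k$, $k\in N_j$, and $\sum_{k\in N_j}(1-|z_k|)=\infty$. By Jensen's formula for an annulus it vanishes identically.

Thus $e_jh^j=h^0$ almost everywhere on the circle, and Lemma~\ref{lm2}(a) gives
\begin{equation*}
\|h\|_\nu^2\ge\int\left(|h^0|^2+|e_jh^j|^2\right)\frac{|1-z^2|^2}{2}\dt=\int|(1-z^2)h^0|^2\dt\ge|h^0(0)|^2 .
\end{equation*}
By \eqref{ext}, $\|L(0)v_0\|^2\le\frac12$. Now \eqref{low} follows from Theorem~\ref{th1}.

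\emph{An upper bound.} For a scalar measure $\beta$ on $[-2,2]$, with corresponding measure $\nu_\beta$ on the circle, put
\begin{equation*}
Z(\beta)=2\inf_\varphi\int|(1+z^2)\varphi|^2d\nu_\beta,
\end{equation*}
the infimum being over scalar polynomials with $\varphi(0)=1$. This is weakly upper semicontinuous in $\beta$. By Szeg\H{o}'s theorem \cite[Ch.~2]{OPUC}, $Z(\beta)=2\exp\int\log w_\beta\,\dt$, where $w_\beta$ is the density of $\nu_\beta$. So $Z$ ignores singular parts, and $Z(\tau)=1$. We claim that, if $\beta_j=\tau+\tau_1+\dots+\tau_j$ has no atoms at $\pm2$, then
\begin{equation}\label{up}
\liminf_{n\to\infty}\lambda_n(\widetilde\alpha_j)\le\tfrac65Z(\beta_j).
\end{equation}
Given $\varphi$ as above, let $h=\varphi\cdot\left(1,(1+z^2)g_1,\dots,(1+z^2)g_j,0,\dots\right)$. Then
\begin{equation*}
Dh=(1+z^2)\varphi\cdot(1,Dg_1,\dots,Dg_j,0,\dots).
\end{equation*}
Since $e_iDg_i=1$, we have $\xi_iDh=0$ for $i\le j$, so $h$ vanishes on $\widetilde\alpha_j|_\Omega$. The same identity and the bounds $\|Dg_i\|^2\le\varepsilon_i$ show that, for the circle measure of $\widetilde\alpha_j$,
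\begin{equation*}
\|[h]\|^2\le\tfrac65\int|(1+z^2)\varphi|^2d\nu_{\beta_j}.
\end{equation*}
For $n\ge1$ the component $(\Phi_nh)^0$ is monic, so Lemma~\ref{lm3} gives $\lambda_n(\widetilde\alpha_j)\le\|\cJ_n[h]\|^2+o(1)$. As there is no mass at $z=\pm1$, the Ces\`aro means of the last term in \eqref{J} tend to zero. Hence $\liminf\|\cJ_n[h]\|^2\le2\|[h]\|^2$, which proves \eqref{up}.

\emph{The induction.} We may assume that $\Psi(t)\ge\sqrt t$. At stage $j$ we choose $\varepsilon_j$, a measure $\tau_j$ with bounded density, integers $n_j,n_j'>j$, and $q_j\in\cP_{n_j'}$ with $q_j^0$ monic of degree $n_j'$, such that
\begin{gather}
\lambda_{n_j}(\alpha_j)>\tfrac74,\qquad\Bigl\|\int e_j^*e_j\,d\tau_j\Bigr\|<2\varepsilon_j,\qquad\int\|e_j(x)(x-Y)\|^2d\tau_j<2\varepsilon_j,\label{i1}\\
Z(\beta_j)<\tfrac54,\qquad\|q_i\|^2_{\widetilde\alpha_j}<\tfrac32\quad(i\le j).\label{i2}
\end{gather}
These conditions are open in $\tau_j$ for the weak topology. Indeed, $e_j$ is norm continuous on $[-2,2]$, so the moments of $\alpha_j$ are norm continuous in $\tau_j$. Since $\alpha_j\ge\tau\bdone$, the number $\lambda_n(\alpha_j)$ is then continuous too.

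First take $\varepsilon_j$ so small that $\|\mu_j(\bbR)\|\le3\varepsilon_j$ guarantees the last inequality in \eqref{i2} for all $i<j$. For the provisional choice $\tau_j=\tau$, use \eqref{low} to find $n_j$ such that \eqref{i1} holds. Next replace $\tau_j$ by a weakly close probability measure with finite support in $(-2,2)$, keeping \eqref{i1}. Now $Z(\beta_j)=Z(\beta_{j-1})<\frac54$, so \eqref{up} provides $n_j'$ and $q_j$ for which \eqref{i2} holds.

Finally, spread each atom of $\tau_j$ uniformly over an interval of length $\delta$. For small $\delta$, conditions \eqref{i1} and \eqref{i2} persist, and $\supp\tau_j$ has Lebesgue measure at most $2^{-j}$. The densities $f_j$ of $\alpha_j$ satisfy
\begin{equation*}
\int\Psi(\|f_j\|)\,dx\le\int\Psi(\|f_{j-1}\|)\,dx+C_j\delta\,\Psi(C_j/\delta),
\end{equation*}
and we take $\delta$ so small that the last term is below $2^{-j}$.

\emph{Conclusion.} The series defining $\mu$ converges in norm. By \eqref{cmp}, \eqref{i1} and \eqref{i2},
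\begin{equation*}
\lambda_{n_j-1}(\widetilde\mu)\ge\lambda_{n_j}(\mu)>\tfrac74,\qquad\lambda_{n_j'+1}(\mu)\le\lambda_{n_j'}(\widetilde\mu)\le\tfrac32 .
\end{equation*}
So $\langle v_0,\kappa_n^2v_0\rangle$ diverges for both measures. Condition \eqref{OS} holds for $\mu$ because $\mu\ge\tau\bdone$. It holds for $\widetilde\mu$ because $\|q\|_{\widetilde\nu}=\|Dq\|_\nu$ and $D$ is invertible in $\bbD$. This proves (a). Part (c) follows from the third inequality in \eqref{i1}.

For almost every $x$ we have $f(x)=f_j(x)$ for all large $j$, so $\int\Psi(\|f\|)\,dx<\infty$ by Fatou's lemma. It remains to show that $L(0)$ is invertible for $\mu$. Since $\Psi(t)\ge\sqrt t$, H\"older's inequality shows that $\log(1+\|w\|)$ is integrable on the circle, where $w=2\pi|\sin\theta|f(2\cos\theta)$. Let $O$ be the outer function with $|O|^2=1+\|w\|$. By \eqref{ac}, $\|Gv\|^2\le\langle v,wv\rangle$ almost everywhere for each $v$, so $G/O$ is bounded in $\bbD$.

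Define a bounded analytic operator function $\Xi$ by
\begin{equation*}
(\Xi y)^0=y^0,\qquad(\Xi y)^j=y^0Dg_j+(1+z^2-zY_j')y^j\quad(j\ge1).
\end{equation*}
Lemma~\ref{lm6} gives $\xi_j\Xi=0$ for all $j$, so $\Xi y/O\in\cM$ for every $y\in H$. The operator $\Xi(0)$ is invertible, because $(\Xi(0)-\bdone)^2=0$. Hence $L(0)$ is invertible, and (b) is proved. \qed

\bigskip

\textbf{4.5. Proof of Theorem~\ref{th4}.}
Put $I_0=\emptyset$. By (i), $f=0\oplus f^{[i]}$ almost everywhere on $I_i\setminus I_{i-1}$. For $i\le j$, the density of $\mu^{(j)}$ on this set is therefore bounded below by the least eigenvalue of $f^{[i]}$. On $I_i$, the arcsine density of $I_j$ is at most that of $I_i$. So (ii) implies that $\mu^{(j)}$ satisfies the Szeg\H{o} condition on $I_j$, and Theorem~\ref{th1} applies to it. We mark the associated objects by the superscript $(j)$.

If $j<m$, then on $I_{j+1}\setminus I_j$ the density of $\mu^{(j)}$ is $0\oplus f^{[j+1]}$, and $f^{[j+1]}>0$ almost everywhere there. So the $H_{>j}$-component of any $h\in\cM^{(j)}$ vanishes on an uncountable subset of $\bbD$, and hence identically. Thus, for every $j$, the functions in $\cM^{(j)}$ are $H_j$-valued. Conversely, $\mu^{(j)}_{jj}\le\mu_{jj}$, so $\cM^{(j)}$ contains $\fb v$ for $v\in H_j$, where $\fb$ is the Blaschke product corresponding to $X_j$. Therefore $H_*^{(j)}=H_j$, and $T=\bigoplus_jL^{(j)}(0)|_{H_j}$ is positive definite.

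Multiplication by $\iota_j$ is an isometry of $L^2(\mu^{(j)})$ into $L^2(\mu)$, and its adjoint deletes the $H_{<j}$-component. The same holds on the circle, where $\iota_j$ commutes with $R$ and with scalar functions.

\emph{We show that $\iota_jh$ is attainable for every $h\in\cM^{(j)}$.} Normalize $I_j=[-2,2]$. We apply Lemma~\ref{lm5} to the compression of $\mu$ to $H_{\le j}$. By (i), its part off $I_j$ consists of atoms $E_k$ satisfying \eqref{Bl}. The absolute continuity required in that lemma follows from \eqref{ac}.

Fix $N$. By Lemma~\ref{lm2}(b) and \eqref{cyc}, there are $H_j$-valued polynomials $q$ arbitrarily close to $h$ in $L^2(\nu^{(j)})$. As in Section 4.3, we may assume that $q(z_k)=h(z_k)$ for $k\le N$. Then $\iota_jq$ is close to $\iota_jh$ in $L^2(\nu)$, and $\iota_jq-q$ is $H_{<j}$-valued.

By (i) and $I_{j-1}\ne I_j$, the compression of $\nu$ to $H_{<j}$ is supported on a proper closed subset $\Sigma$ of the circle. The compact set $\Sigma\cup\{z_1,\dots,z_N\}$ has empty interior and connected complement. By Lavrentiev's theorem, polynomials are dense in the continuous functions on it. Hence there is an $H_{<j}$-valued polynomial $q'$, arbitrarily close to $\iota_jq-q$ in $L^2(\nu)$, which after a small Lagrange correction satisfies
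\begin{equation*}
(q+q')(z_k)=\iota_j(E_k)h(z_k),\qquad k\le N .
\end{equation*}
This vector lies in the kernel of $\mu(\{E_k\})$, because $\mu^{(j)}(\{E_k\})h(z_k)=0$. So the polynomials $q+q'$ meet the requirements of Lemma~\ref{lm5}, and $\iota_jh$ is attainable.

\emph{We now identify $p_n$.} The measure $\mu$ is non-trivial, since $f>0$ almost everywhere on $I_1$. Define $V_n:H\to L^2(\mu)$ by $V_nv=\iota_j\cJ_n^{(j)}\Lambda^{(j)}v$ for $v\in H_j$. Applying \eqref{lead} to $\mu$ and to $\mu^{(j)}$, the latter in the variable $(x-b_j)/a_j$, gives
\begin{equation*}
a_j^n\,p_n\kappa_nv=\Pi_n\,\iota_j\,p_n^{(j)}\kappa_n^{(j)}v,\qquad v\in H_j .
\end{equation*}
By Theorem~\ref{th1} and attainability, the right side is $V_nTv+o(1)$. With $K_n=\kappa_n\bigoplus_ja_j^n\bdone_{H_j}$, this reads
\begin{equation}\label{KV}
p_nK_n=V_nT+o(1).
\end{equation}

Next, $V_n^*V_n\to\bdone$. For the diagonal blocks this follows from \eqref{as3}. For $i<j$, the entries of the $(i,j)$ block are sums of integrals over $I_i$ of fixed $L^1(dx)$ functions against $e^{\pm\mathrm{i}n(\theta_i\pm\theta_j)}$, where $\theta_j(x)=\arccos\frac{x-b_j}{2a_j}$. Inside $I_i$ we have $|\theta_i'|>|\theta_j'|$, so these integrals tend to zero by the Riemann--Lebesgue lemma.

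Hence $K_n^*K_n\to T^2$, and $K_n$ is bounded. Since $\kappa_n$ is Hermitian,
\begin{equation*}
(K_n)_{ji}=(a_i/a_j)^n\left((K_n)_{ij}\right)^*\to0\qquad\mbox{for }i<j .
\end{equation*}
So each limit point $K$ of $K_n$ is block upper triangular, has non-negative diagonal blocks, and satisfies $K^*K=T^2$. Uniqueness of the block Cholesky factorization gives $K=T$.

Thus $K_n\to T$, and \eqref{KV} yields $p_n=V_n+o(1)$. These are the asserted asymptotics of $\kappa_n$ and $p_n$. The limits of $A_n$ and $B_n$ follow from the identity $xV_nv=a_j(V_{n+1}+V_{n-1})v+b_jV_nv$ for $v\in H_j$. \qed

\end{document}
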